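\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\ra}{\rightarrow}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\Rep}{\opname{Rep}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\pd}{\opname{pd}}
\newcommand{\hd}{\opname{hd}}
\newcommand{\ann}{\opname{ann}}
\newcommand{\im}{\opname{im}}
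\newcommand{\op}{\mathrm{op}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cy}{{\mathcal Y}}

\begin{document}
\title{Universal algebras for generalized tilting theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Tilting theory compares an algebra $A$ with the endomorphism algebra $B$ of a suitable $A$-module $T$. It began with the work of Brenner and Butler \cite{BB} and of Happel and Ringel \cite{HR}. Happel \cite{Happel}, Rickard \cite{Rickard} and Keller \cite{Keller} later identified the underlying mechanism: $T$ is a classical tilting module exactly when $?\otimes^\L_BT:\cd B\ra\cd A$ is an equivalence. Bazzoni, Mantese and Tonolo \cite{BMT} found that infinitely generated tilting modules lead to fully faithful functors instead. Nicol\'as and Saor\'in \cite{NS} then took full faithfulness as the defining property, and asked which modules arise. They gave criteria for $?\otimes^\L_BT$ to be fully faithful \cite[Theorem 6.3]{NS}. When it is, $B=\End_A(T)$, the module $T$ is self-small, and $\Ext^p_A(T,T^{(\alpha)})=0$ for all $p>0$ and all cardinals $\alpha$ \cite[Corollary 7.8]{NS}.

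These criteria test a given bimodule. They do not tell how far the generalized theory reaches. Classical tilting never leads out of the class of finite dimensional algebras. Which algebras $B$ can be reached from a finite dimensional algebra by generalized tilting?

If higher extensions are disregarded, such realization problems are well understood. By theorems of Brenner \cite{Brenner} and Corner \cite{Corner}, every algebra of countable dimension is the endomorphism algebra of a vector space with five subspaces, but there is no control of self-extensions. Neeman, Ranicki and Schofield \cite{NRS} showed that every finitely presented algebra is Morita equivalent to a universal localization of a finite dimensional algebra. This preserves $\Hom$ and $\Ext^1$, and they showed that it need not preserve the higher groups. At the level of dg categories, Efimov \cite{Efimov} presents those with finitely many cells as quotients of categories with a full exceptional collection. In these last two results the finiteness of the presentation is essential, and the finite object depends on $B$.

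Our first main result, Theorem~\ref{main}, answers the question for bimodules which are flat over $B$, that is, for those which already embed $\Mod B$ exactly into $\Mod A$.

\begin{thm}
Let $k$ be a finitely generated field of any characteristic. For a $k$-algebra $B$ the following assertions are equivalent:
\begin{itemize}
\item[1)] $B$ is countable and has finite Hochschild dimension.
\item[2)] There are a finite dimensional algebra $A$ of finite Hochschild dimension and a $B$-$A$-bimodule $T$, flat over $B$, such that $?\otimes^\L_BT:\cd B\ra\cd A$ is fully faithful.
\end{itemize}
Moreover, for each $d$ there is a single finite dimensional triangular algebra $U_d$ which serves as $A$ for all countable algebras of Hochschild dimension at most $d$.
\end{thm}

Thus $\Mod U_d$ contains, with all their $\Ext$ groups, the module categories of all smooth affine varieties of dimension at most $d$ and of all countable groups of cohomological dimension at most $d$. The algebra $B$ need not be finitely generated. In contrast with Higman's embedding theorem \cite{Higman}, it need not have a recursive presentation.

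The countability in 1) comes from our second main result, Theorem~\ref{countable}, which needs no flatness. Over a countable ring, every self-small module $T$ of finite projective dimension with $\Ext^p(T,T^{(\alpha)})=0$ for all $p>0$ and all $\alpha$ is countable, and so is its endomorphism ring. This builds on the methods of \v{S}\v{t}ov\'i\v{c}ek and Trlifaj \cite{ST} and of Bazzoni and Herbera \cite{BH} for tilting modules.

We draw some consequences for other ground fields. Over an arbitrary field, assertion 2) holds for every finitely presented algebra of finite Hochschild dimension. The whole theorem remains true over separable algebraic extensions of finitely generated fields, for instance over $\overline{\mathbf F}_p$ (Corollary~\ref{fields}). For a countable field of characteristic zero, it holds if and only if the transcendence degree is finite (Proposition~\ref{sharp}). We do not determine all the algebras $B$ which occur when $T$ is not flat over $B$; Corollary~\ref{corners} gives a large class of them.

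The proof of $1)\Rightarrow2)$ has three steps. We first embed $\Mod B$ into the modules over a countable triangular algebra. We then use the Breen--Deligne resolution to describe every countable module by a diagram of sets whose finite shape does not depend on the module. Finally, we store any such diagram in a module without self-extensions over a fixed finite dimensional algebra. The last step rests on Proposition~\ref{star}, which encodes an $\N$-grading by finitely many operators and one equation, without creating extensions. We also use Jacobson's one-sided inverse \cite{Jacobson}, Cohn's linearization of rational expressions \cite{Cohn}, barycentric subdivision and Eilenberg's swindle.

Sections \ref{sec:notation} and \ref{sec:basics} fix the language and contain the gluing constructions. Sections \ref{sec:star} and \ref{sec:modules} carry out the last two steps, Section \ref{sec:countable} proves the countability theorem, and Section \ref{sec:results} contains the first step and the final results.

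\section{Notation and terminology}\label{sec:notation}

We fix a field $k$, and unadorned $\otimes$ and $\Hom$ are taken over $k$. A \emph{finitely generated field} is a finitely generated extension of a prime field. Algebras are unital, modules are right modules, and $\cd A$ is the unbounded derived category of $\Mod A$. For a small category or a poset $I$, we write $\Rep I$ for the category of covariant functors $I\ra\Mod k$. It is the module category of a small $k$-linear category, and of a finite dimensional algebra if $I$ is finite.

The \emph{Hochschild dimension} $\hd B$ is the projective dimension of $B$ over $B^\op\otimes B$. A module $T$ is \emph{self-small} if $\End_A(T)^{(\alpha)}\ra\Hom_A(T,T^{(\alpha)})$ is bijective for every cardinal $\alpha$.

\begin{definition}
An algebra $\Lambda$ is \emph{triangular with $r$ vertices} if it has orthogonal idempotents $e_1,\dots,e_r$ with sum $1$ such that $e_i\Lambda e_i=k$ and $e_i\Lambda e_j=0$ for $i<j$.
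\end{definition}

Such an algebra may be infinite dimensional. Its Hochschild dimension is less than $r$. Tensor products of triangular algebras are triangular. For a $\Lambda$-module $X$, the one-point extension $\Lambda[X]$ is the algebra whose modules are the triples $(Y,W,f)$ with $Y\in\Mod\Lambda$, $W\in\Mod k$ and $f:W\otimes X\ra Y$ a $\Lambda$-linear map. The triangular algebras are the iterated one-point extensions of $k$.

\begin{definition}
A functor $F$ between module categories is \emph{admissible} if it is $k$-linear, exact and preserves coproducts. It is a \emph{homological embedding} if, in addition, the maps $\Ext^p(M,N)\ra\Ext^p(FM,FN)$ are bijective for all $M$, $N$ and $p\geq0$ (cf.\ \cite{Psaroudakis,Marks}). An $A$-module $E$ is a \emph{point} if $?\otimes E:\Mod k\ra\Mod A$ is a homological embedding.
\end{definition}

The admissible functors $\Mod B\ra\Mod A$ are the functors $?\otimes_BT$ with $T$ flat over $B$.

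\section{Basics of homological embeddings}\label{sec:basics}

\subsection{Criteria}

\begin{lemma}\label{criterion}
Let $\ca$, $\cb$, $\cc$ be small $k$-linear categories and let $F:\Mod\cb\ra\Mod\ca$ be admissible.
\begin{itemize}
\item[1)] $F$ is a homological embedding if $\Hom_\cb(P,N)\ra\RHom_\ca(FP,FN)$ is an isomorphism for all $N$ and all $P$ in a generating set of projective modules.
\item[2)] If $F$ is a homological embedding, so is the induced functor $\Mod(\cc\otimes\cb)\ra\Mod(\cc\otimes\ca)$. Hence tensor products of homological embeddings are homological embeddings.
\item[3)] If $F=?\otimes_BT$ for algebras $A$, $B$ and $\pd T_A<\infty$, then $F$ is a homological embedding if and only if $?\otimes^\L_BT:\cd B\ra\cd A$ is fully faithful.
\end{itemize}
\end{lemma}
\begin{proof}
For 1), apply $F$ to a resolution by coproducts of the given projectives. For 2), let $C^\wedge$ be a representable $\cc$-module. Then $\RHom_{\cc\otimes\ca}(C^\wedge\otimes FP,FN)=\RHom_\ca(FP,F(N(C)))$, and 1) applies. For 3), $F$ is a homological embedding exactly when the unit $N\ra\RHom_A(T,N\otimes_BT)$ is invertible for all modules $N$. Both sides have finite cohomological amplitude as functors of $N$. By truncation, the unit is then invertible for all complexes.
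\end{proof}

\subsection{Gluing along a complex}

Let $A$ and $H$ be algebras. Let $D$ be a complex of $H$-$A$-bimodules, projective over $H$ and concentrated in degrees $-n,\dots,0$. The complexes of vector spaces in these degrees are the modules over a finite dimensional triangular algebra $N_n$ with $n+1$ vertices. So $D$ is an $H$-$(A\otimes N_n)$-bimodule, and we put
\[
A\langle H,D\rangle=\begin{bmatrix}A\otimes N_n&0\\ D&H\end{bmatrix},\qquad A\langle D\rangle=A\langle k,D\rangle .
\]
This is an ordinary algebra, and it is triangular if $A$ and $H$ are. An $A$-module $Y$, placed in degree $0$, an $H$-module $Z$ and a chain map $f:Z\otimes_HD\ra Y$ define an $A\langle H,D\rangle$-module $(Y,Z,f)$.

\begin{lemma}\label{gluing}
For two such modules there is a triangle
\begin{multline*}
\RHom_{A\langle H,D\rangle}((Y,Z,f),(Y',Z',f'))\\
\ra\RHom_A(Y,Y')\oplus\RHom_H(Z,Z')\ra\RHom_A(Z\otimes_HD,Y')\stackrel{+}{\ra}
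\end{multline*}
whose second map is induced by $f$ and $-f'$.
\end{lemma}
\begin{proof}
Put $\Gamma=A\otimes N_n$. We have an exact sequence
\begin{equation}\label{standard}
0\ra(Z\otimes_HD,0)\ra(Y,0)\oplus(Z\otimes_HD,Z)\ra(Y,Z)\ra0 .
\end{equation}
The functors $X\mapsto(X,0)$ and $Z\mapsto(Z\otimes_HD,Z)$ are exact and left adjoint to the two restrictions. This gives the triangle with $\Gamma$ in place of $A$.

A projective $\Gamma$-module is the sum of a projective $A$-module in degree $0$ and a contractible complex of projective $A$-modules. Hence, if $Q_\bullet\ra X$ is a projective resolution over $\Gamma$, then $H^0(Q_\bullet)$ is a complex of projective $A$-modules, and we have quasi-isomorphisms $H^0(Q_\bullet)\leftarrow\opname{Tot}Q_\bullet\ra X$. Since $\Hom_\Gamma(Q_\bullet,Y')=\Hom_A(H^0(Q_\bullet),Y')$, we get $\RHom_\Gamma(X,Y')=\RHom_A(X,Y')$, naturally in $X$ and $Y'$.
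\end{proof}

\subsection{Imposing an equation}

Let $A$ be finite dimensional and triangular, and let $F$ be an admissible functor with values in $\Mod A$. By an \emph{extension} we mean an $A$-module $Y$ in an exact sequence $0\ra FN\ra Y\ra FM\ra0$. Start with the maps $Ye_i\ra Ye_j$ given by elements of $A$. Allow sums, composites, forming matrices, taking entries, and inverting a map which is invertible on all the modules $FM$, and hence on all extensions. The maps obtained in finitely many steps are the \emph{rational operators}.

If a rational operator $\rho:Ye\ra Ye'$ vanishes on all the $FM$, its value on an extension is a linear map $(FM)e\ra(FN)e'$. This defines the \emph{linearization}
\[
\dot\rho:\Ext^1_A(FM,FN)\ra\Hom((FM)e,(FN)e').
\]

\begin{lemma}\label{equation}
In this situation there are a finite dimensional triangular algebra $A'$, having $A$ as a corner, and an admissible functor $F'$ with values in $\Mod A'$, restricting to $F$, with the following property. Restriction to $A$ is bijective on $\Ext^p(F'M,F'N)$ for $p\neq1,2$, and there is an exact sequence
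\begin{multline*}
0\ra\Ext^1_{A'}(F'M,F'N)\ra\Ext^1_A(FM,FN)\xrightarrow{\dot\rho}\Hom((FM)e,(FN)e')\\
\ra\Ext^2_{A'}(F'M,F'N)\ra\Ext^2_A(FM,FN)\ra0 .
\end{multline*}
\end{lemma}
\begin{proof}
Every rational operator has the form $\delta-\gamma\alpha^{-1}\beta$, where $\alpha,\beta,\gamma,\delta$ are given by matrices over $A$ and $\alpha$ is invertible on all extensions. Indeed, the operators of this form are closed under the allowed operations, by the usual block matrix identities \cite[Chapter 7]{Cohn}. Write $\rho$ in this way. The matrix $\left[\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right]$ defines a complex $X$ of finitely generated projective modules in degrees $-1,0$. For each extension $Y$, the complex $\RHom_A(X,Y)$ is naturally quasi-isomorphic to $\rho:Ye\ra Ye'$. In particular
\[
\Hom_{\cd A}(X,FM)=(FM)e,\qquad \Hom_{\cd A}(X,FM[1])=(FM)e' .
\]
Put $A'=A\langle X\rangle$ and $F'M=(FM,(FM)e,\mathrm{ev})$. In Lemma~\ref{gluing}, the third term has cohomology $\Hom((FM)e,(FN)e)$ in degree $0$ and $\Hom((FM)e,(FN)e')$ in degree $1$. The summand $\Hom((FM)e,(FN)e)$ of the middle term maps isomorphically onto the first of these. The map to the second sends an extension to its connecting homomorphism for $\RHom_A(X,?)$, which is $\dot\rho$ up to sign. The long exact sequence gives the result.
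\end{proof}

\section{Encoding a grading}\label{sec:star}

\begin{notation}
Let $V$ be the vector space with basis $v_0,v_1,\dots$. Define $\iota:k\ra V$ and $s:V\ra V$ by $\iota(1)=v_0$ and $s(v_j)=v_{j+1}$. The map $(\iota,s):k\oplus V\ra V$ is invertible, and we denote the components of its inverse by $\varepsilon$ and $s^*$. We also put
\[
\Delta(v_j)=v_j\otimes v_j,\qquad\kappa(v_i\otimes v_j)=\delta_{ij}.
\]
Let $J$ be the algebra whose modules are the representations of the quiver with vertices $a,b,b'$ and arrows $\iota:a\ra b'$ and $z,s:b\ra b'$. Let $E_0$ be the representation $(k,V,V)$ with $z=1$ and with $\iota$, $s$ as above.
\end{notation}

\begin{lemma}\label{toeplitz}
For vector spaces $M$ and $N$, the map
\[
(u,u')\mapsto(u'\iota,\ u'-u,\ u's-su)
\]
is a bijection from $\Hom(M\otimes V,N\otimes V)^2$ to $\Hom(M,N\otimes V)\oplus\Hom(M\otimes V,N\otimes V)^2$. Consequently $E_0$ is a point.
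\end{lemma}
\begin{proof}
The first component prescribes $u'$ on $M\otimes v_0$, and the second expresses $u$ in terms of $u'$. The third then prescribes $u'$ on $M\otimes v_{j+1}$ in terms of its values on $M\otimes v_j$. The last assertion follows from the standard two-term complex computing $\RHom$ for quiver representations.
\end{proof}

Let $S=\N\cup\{\infty\}$ be the poset in which $i<\infty$ for all $i\in\N$ and distinct natural numbers are incomparable. An object of $\Rep S$ is a graded space $M=\bigoplus_{i\in\N}M_i$ together with a linear map $f:M\ra M_\infty$. We denote it by $M$ as well.

\begin{proposition}\label{star}
There are a finite dimensional triangular algebra $H_S$ and a homological embedding $\Phi:\Rep S\ra\Mod H_S$ which preserves countable dimension. Moreover, $H_S$ has two vertices, and an element between them, whose action on $\Phi M$ is naturally the map $f:\bigoplus_iM_i\ra M_\infty$.
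\end{proposition}
\begin{proof}
\emph{Step 1: a full embedding.} Enlarge the quiver of $J$ by a vertex $\infty$ and arrows $c:a\ra b'$, $g:b\ra b'$ and $f:a\ra\infty$. Let $A_0$ be the resulting hereditary algebra. Define $F_0M$ to be $M\otimes E_0$ on the old quiver, with the given $f$, with $g=0$, and with
\[
c:M\ra M\otimes V,\qquad c(m)=m\otimes v_i\quad(m\in M_i).
\]
For $M,N\in\Rep S$ put $C=\Hom(M,N\otimes V)$, so that $\Hom(M\otimes V,N\otimes V)=C^\N$. For $u\in\Hom(M,N)$ put $\partial u=(u\otimes1)c-cu\in C$. By Lemma~\ref{toeplitz}, $\RHom_{A_0}(F_0M,F_0N)$ is computed by the complex
\begin{equation}\label{reduced}
\begin{aligned}
\Hom(M,N)\oplus\Hom(M_\infty,N_\infty)&\ra C\oplus C^\N\oplus\Hom(M,N_\infty),\\
(u,w)&\mapsto(\partial u,\ 0,\ wf-fu).
\end{aligned}
\end{equation}
A cochain $(\delta,\gamma,\phi)$ represents the extension which is $(N\oplus M)\otimes E_0$ on the old quiver, and in which $c,g,f$ have off-diagonal blocks $\delta,\gamma,\phi$. Since $\partial u=0$ exactly when $u$ is graded, $F_0$ is fully faithful.

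\emph{Step 2: the equation.} For the moment let $M$ be any vector space with arbitrary linear maps $c:M\ra M\otimes V$ and $g:M\otimes V\ra M\otimes V$. Put $g_l=g(?\otimes v_l)$ and
\begin{gather*}
\Psi=(1\otimes\kappa)(c\otimes1):M\otimes V\ra M,\\
r=(\Psi\otimes1)\big((c\otimes1)c-(1\otimes\Delta)c\big):M\ra M\otimes V,\\
\theta(\delta)=\delta+\partial(\Psi\delta)=\delta+(\Psi\delta\otimes1)c-c\Psi\delta\qquad(\delta:M\ra M\otimes V).
\end{gather*}
Define $\rho:M\otimes V\ra M\otimes V$ by its components $\rho_l=\rho(?\otimes v_l)$:
\[
\rho_0=r+(1-\theta)(g_0),\qquad\rho_{l+1}=\theta(g_l)+(1-\theta)(g_{l+1}).
\]
On the modules $F_0M$ we have $r=0$ and $g=0$, hence $\rho=0$.

Let us compute the linearization. The formula for $\theta$ also defines an endomorphism of $C$. On a graded space with projections $p_i$ we have $\Psi(m\otimes v_i)=p_im$. Therefore $\Psi c=1$ and $(\Psi\otimes1)(1\otimes\Delta)=c\Psi$. So the off-diagonal block of $r$ on the extension $(\delta,\gamma,\phi)$ is
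\[
(\Psi\otimes1)\big((\delta\otimes1)c+(c\otimes1)\delta-(1\otimes\Delta)\delta\big)=\theta(\delta),
\]
and that of $\rho$ is
\begin{equation}\label{linearization}
\big(\theta\delta+(1-\theta)\gamma_0,\ \theta\gamma_0+(1-\theta)\gamma_1,\ \theta\gamma_1+(1-\theta)\gamma_2,\dots\big)\in C^\N .
\end{equation}
We have $\Psi\partial u=\sum_ip_iup_i-u$, where the sum is a graded map. Hence $\theta\partial=0$. As $\theta-1$ takes values in $\im\partial$, the map $\theta$ is an idempotent with kernel $\im\partial$. Decomposing $C=\im\theta\oplus\ker\theta$, we see that \eqref{linearization} takes every value in $C^\N$, and that it vanishes exactly when $\gamma=0$ and $\delta\in\im\partial$.

\emph{Step 3: $\rho$ becomes rational.} Put $A_1=A_0\otimes J^{\otimes n}$ and $F_1M=F_0M\otimes E_0^{\otimes n}$, with $n$ to be chosen. By Lemmas \ref{criterion} and \ref{toeplitz}, this does not change the $\Ext$ groups, and each extension over $A_1$ is an extension over $A_0$ tensored with $E_0^{\otimes n}$.

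Call $V_0$ the copy of $V$ in $F_0M$, and $V_1,\dots,V_n$ the new copies. For each $\alpha\subseteq\{0,\dots,n\}$, the space $M\otimes\bigotimes_{t\in\alpha}V_t$ sits at a vertex of $A_1$. We identify the vertices $b$ and $b'$ of each factor by means of $z$ and $z^{-1}$. The operators $\iota_t,s_t,\varepsilon_t,s^*_t$ acting on the $t$th copy are rational. So are $c\otimes1$ and $g\otimes1$, where $c$ and $g$ use the copy $V_0$.

Let $\alpha\neq\emptyset$ and $\beta$ be disjoint sets of indices. The operator $\nu=\prod_{t\in\alpha}s^*_t\prod_{t\in\beta}s_t$ is locally nilpotent, so
\[
\Big(\prod_{t\in\alpha}\varepsilon_t\Big)(1-\nu)^{-1}\Big(\prod_{t\in\beta}\iota_t\Big)
\]
is rational. It sends $v_j^{\otimes\alpha}$ to $v_j^{\otimes\beta}$, kills the other basis tensors in the copies indexed by $\alpha$, and leaves the remaining factors alone. For $(|\alpha|,|\beta|)=(1,1)$ it moves a factor to an unused copy, so we can permute factors. For $(1,2)$ and $(2,0)$ we obtain $\Delta$ and $\kappa$.

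Let $\tau$ be the flip of $V\otimes V$. The map with components $\theta(g_l)$ is
\[
\Theta=g+(\Psi g\otimes1)(1\otimes\tau)(c\otimes1)-c\Psi g,
\]
and $\rho=r(1\otimes\varepsilon)+g-\Theta+\Theta(1\otimes s^*)$. This is a finite expression in the operators just listed. Hence $\rho$ is a rational operator once $n$ is large enough.

\emph{Step 4: conclusion.} Let $H_S$ and $\Phi$ be given by Lemma~\ref{equation}, applied to $A_1$, $F_1$ and $\rho$. Then $\Phi$ is fully faithful. Since $A_0$ is hereditary and $\dot\rho$ is surjective, $\Ext^p(\Phi M,\Phi N)=0$ for $p\geq2$. By \eqref{reduced} and Step 2, each class in $\Ext^1(\Phi M,\Phi N)=\ker\dot\rho$ is represented by a cochain $(0,0,\phi)$. If $M$ is projective, then $f:M\ra M_\infty$ is injective, so $\phi=wf$ for some $w$ and the class is zero. Now apply Lemma~\ref{criterion}. The remaining assertions are clear from the construction.
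\end{proof}

\section{Encoding countable modules}\label{sec:modules}

\subsection{Diagrams of sets}

We call a finite category \emph{directed} if its objects can be ordered so that all non-identity morphisms strictly increase the order. For a set $Z$, we write $k[Z]$ for the vector space with basis $Z$.

\begin{lemma}\label{subdivision}
For each finite directed category $I$ there are a finite poset $\Pi$ and a functor $\varphi:\Pi\ra I$ such that $\L\varphi_!\varphi^*Y\cong Y$ for all $Y\in\Rep I$. Here $\varphi_!$ is the left adjoint of the restriction $\varphi^*$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of chains $\sigma=(i_0\ra\dots\ra i_r)$, $r\geq0$, of non-identity morphisms. Put $\sigma\leq\tau$ if $\tau$ arises from $\sigma$ by deleting objects and composing, and put $\varphi(\sigma)=i_0$.

It suffices to show that the counit is invertible for $Y=k[I(i,?)]$. The bar complex computing $(\L\varphi_!\varphi^*Y)(j)$ is the sum, over the morphisms $u:i\ra j$, of the chain complexes of the posets $\Pi_u$ of triples $(x,\sigma,y)$, where $x:i\ra\varphi\sigma$, $y:\varphi\sigma\ra j$ and $yx=u$. Let $x\sigma$ be the chain $\sigma$, preceded by $x$ if $x$ is not an identity. The assignment $(x,\sigma,y)\mapsto(1,x\sigma,u)$ is order preserving, and
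\[
(x,\sigma,y)\geq(1,x\sigma,u)\leq(1,(i),u).
\]
So each $\Pi_u$ is contractible, as required.
\end{proof}

\begin{proposition}\label{sets}
Let $I$ be a finite directed category. There are a finite dimensional triangular algebra $H$ and a bounded complex $D$ of finite dimensional bimodules, in degrees $\leq0$, with the following property. For every functor $Z$ from $I$ to countable sets there is a point $E\in\Mod H$ of countable dimension such that $E\otimes^\L_HD\cong k[Z]$ in the derived category of $\Rep I$.
\end{proposition}
\begin{proof}
The functor $\L\varphi_!$ of Lemma~\ref{subdivision} is the derived tensor product with a finite dimensional bimodule. So we may assume that $I$ is a poset. Put $H=H_S^{\otimes I}$. By Lemma~\ref{criterion}, $\Phi^{\otimes I}:\Rep S^I\ra\Mod H$ is a homological embedding.

The \emph{support} of $t\in S^I$ is the set of $j\in I$ with $t_j\neq\infty$. For $M\in\Rep S^I$, define $\overline M\in\Rep I$ by letting $\overline M(i)$ be the direct sum of the $M(t)$ over all $t$ with support $\{j\mid j\geq i\}$. The transition maps come from replacing coordinates by $\infty$. By the last assertion of Proposition~\ref{star}, $\overline M$ is obtained from $\Phi^{\otimes I}M$ by restricting to certain vertices and elements of $H$. Thus $\overline M=\Phi^{\otimes I}M\otimes_HD$ for a finite dimensional bimodule $D$ which is projective over $H$.

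Given $Z$, regard each $Z(j)$ as a subset of $\N$. For $x\in Z(i)$, let $t(i,x)\in S^I$ have as its $j$th coordinate the image of $x$ in $Z(j)$ if $j\geq i$, and $\infty$ otherwise. Let $K\subseteq S^I$ consist of the maximum of $S^I$ and all elements lying above some $t(i,x)$. Let $M$ be the constant functor $k$ on $K$, extended by zero. The elements of $K$ with support $\{j\mid j\geq i\}$ are exactly the $t(i,x)$ with $x\in Z(i)$, and these are pairwise distinct. So $\overline M=k[Z]$.

Since $K$ is closed upwards, extension by zero is exact and left adjoint to restriction. In $\Rep K$ the constant functor with value $W$ is injective, because it represents $Y\mapsto\Hom(Y(\max K),W)$. Therefore $\RHom(M,W\otimes M)=W$ in $\Rep S^I$, and $E=\Phi^{\otimes I}M$ is a point.
\end{proof}

\subsection{A resolution of fixed shape}

In the rest of this section $k$ is finitely generated, with prime field $k_0$. We use the following theorem of Breen and Deligne, whose proof can be found in \cite[Lecture IV and its appendix]{Scholze}: \emph{there is a resolution of abelian groups $X$, functorial in $X$, each of whose terms is a finite direct sum of groups $\Z[X^r]$.}

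\begin{lemma}\label{BD}
Let $A$ be a finite dimensional triangular algebra. There is an exact sequence
\[
\dots\ra C_1(X)\ra C_0(X)\ra X\ra0,\qquad C_n(X)=\bigoplus_{i\in I_n}k[X^{r_i}]\otimes P_i,
\]
natural in the countable $A$-module $X$, where the sets $I_n$ are finite and the $P_i$ are indecomposable projective $A$-modules.
\end{lemma}
\begin{proof}
We work in the abelian category of all functors, additive or not, from countable $A$-modules to $\Mod A$. Call a functor \emph{standard} if it is a finite sum of functors $k[X^r]\otimes P$ with $P$ indecomposable projective. Since $X^r=\Hom_A(A^r,X)$, standard functors are projective by Yoneda's lemma. Call a functor \emph{good} if it has a resolution by standard functors. A functor with a resolution by good functors is good: take iterated mapping cones of their resolutions, noting that only finitely many of them contribute to each degree.

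Put $G(X)=(k\otimes_{k_0}X)\otimes A$, where the vector space structure on $k\otimes_{k_0}X$ comes from the first factor. Tensoring the Breen--Deligne resolution with $A$ over $\Z$ gives a complex $K$ of standard functors. In characteristic $0$ it resolves $G$. In characteristic $p$ its homology is $G$ in homological degrees $0$ and $1$, and zero otherwise. In that case, realize $K[1]\ra G[1]\ra K$ by a chain map. Its cone has homology $G$ in degrees $0$ and $3$. Attach $K[3]$ in the same way, then $K[5]$, and so on. The union resolves $G$ and is standard in each degree. So $G$ is good in all cases.

The ring $R=k\otimes_{k_0}k$ is noetherian, so $k$ has a resolution by finitely generated free $R$-modules. Tensor it over $R$ with the free $R$-module $k\otimes_{k_0}X$, and then over $k$ with $A$. This resolves the functor $X\mapsto X\otimes A$ by finite sums of copies of $G$, so that functor is good. The bar resolution, with terms $X\otimes A^{\otimes n}\otimes A$, now shows that $X\mapsto X$ is good.
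\end{proof}

\begin{proposition}\label{modules}
Let $A$ be a finite dimensional triangular algebra. There are a finite dimensional triangular algebra $H$ and a bounded complex $D$ of finite dimensional projective $H$-$A$-bimodules, in degrees $\leq0$, with the following property. For every countable $A$-module $X$ there are a countable point $E\in\Mod H$ and a quasi-isomorphism $E\otimes_HD\ra X$.
\end{proposition}
\begin{proof}
Take the resolution of Lemma~\ref{BD}, and fix $n\geq1$ not smaller than the global dimension of $A$. By Yoneda's lemma, each component of a differential is uniquely a finite sum $\sum_uk[u]\otimes a_u$. Here $u:X^{r_i}\ra X^{r_j}$ runs through matrices over $A$, and $a_u\in\Hom_A(P_i,P_j)$.

Let $I$ be the category with object set $I_0\sqcup\dots\sqcup I_n$ whose non-identity morphisms are the matrices $u$ occurring in these sums and their composites. It is finite and directed, and objects of $I_n$ receive only identities. For $Y\in\Rep I$, the same formulas define a complex $C(Y)$ of $A$-modules with terms $\bigoplus_{i\in I_m}Y(i)\otimes P_i$, $0\leq m\leq n$. The square of its differential is zero by the uniqueness just mentioned. The functor $C$ is the tensor product with a bounded complex of finite dimensional projective bimodules.

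Now let $X$ be given. The image $\Omega$ of $C_n(X)\ra C_{n-1}(X)$ is projective. Each summand $x\otimes P_i$ of $C_n(X)$, with $x\in X^{r_i}$, has a one-dimensional top. Choose subsets $Z(i)\subseteq X^{r_i}$, for $i\in I_n$, whose tops map to a basis of the top of $\Omega$. The radical of $A$ is nilpotent, so $\bigoplus_{i\in I_n}k[Z(i)]\otimes P_i\ra\Omega$ is a projective cover, hence an isomorphism. Put $Z(i)=X^{r_i}$ for $i\notin I_n$. Then $Z$ is a functor from $I$ to countable sets and $C(k[Z])$ is a resolution of $X$.

Take $H$ and $E$ from Proposition~\ref{sets}, and compose the functor given there with $C$. The result is the derived tensor product with a bounded complex of finite dimensional bimodules in degrees $\leq0$, which does not depend on $X$. Since $H^\op\otimes A$ is triangular, this complex has a finite projective resolution $D$.
\end{proof}

\begin{corollary}\label{triangular}
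For each $r\geq1$ there is a finite dimensional triangular algebra $A_r$ such that every countable triangular algebra $\Lambda$ with at most $r$ vertices has a homological embedding $\Mod\Lambda\ra\Mod A_r$ preserving countability.
\end{corollary}
\begin{proof}
Put $A_1=k$ and $A_{r+1}=A_r\langle H,D\rangle$, with $H$ and $D$ given by Proposition~\ref{modules} for $A_r$. After adding isolated vertices, it is enough to treat $\Lambda[X]$, where $X$ is countable and $F:\Mod\Lambda\ra\Mod A_r$ has been constructed. Choose a countable point $E$ and a quasi-isomorphism $q:E\otimes_HD\ra FX$. Define
\[
F'(Y,W,f)=\big(FY,\ W\otimes E,\ Ff\circ(1\otimes q)\big),
\]
using $F(W\otimes X)=W\otimes FX$. This functor is admissible and preserves countability.

We check Lemma~\ref{criterion} by means of Lemma~\ref{gluing}. For a projective $\Lambda$-module $P$,
\[
\RHom(F'(P,0),F'(Y,W,f))=\RHom_{A_r}(FP,FY)=\Hom_\Lambda(P,Y).
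\]
For the projective module $(X,k,1)$, the map induced by $q$ in Lemma~\ref{gluing} is invertible. Hence
\[
\RHom(F'(X,k,1),F'(Y,W,f))=\RHom_H(E,W\otimes E)=W.\qedhere
\]
\end{proof}

\section{Countability}\label{sec:countable}

In this section $R$ is a countable ring and $\cy$ is a class of $R$-modules closed under direct sums. Let $\ca_n$ be the class of modules $M$ with $\pd M\leq n$ and $\Ext^p_R(M,\cy)=0$ for all $p>0$. We say that $M$ is \emph{$n$-filtered} if it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive factors are countable members of $\ca_n$. We use four known facts, for which we refer to \cite[Chapters 6--8]{GT} and \cite{ST}.
\begin{itemize}
\item[a)] (Eklof, Auslander) $\ca_n$ is closed under transfinite extensions.
\item[b)] (Hill) An $n$-filtered module $M$ has a family $\ch$ of submodules, containing $0$ and $M$ and closed under sums, such that $H'/H$ is $n$-filtered for all $H\subseteq H'$ in $\ch$, and every countable subset of $M$ lies in a countable member of $\ch$.
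\item[c)] (Eklof, Fuchs, Shelah) Let $\lambda$ be regular and uncountable, and let $M$ be the union of a continuous chain $(M_\alpha)_{\alpha<\lambda}$ of submodules of cardinality less than $\lambda$, with $M_0=0$. If $\Ext^1_R(?,\cy)$ vanishes on $M$ and on all $M_\alpha$, then it vanishes on the successive factors of some continuous cofinal subchain starting at $0$.
\item[d)] (Shelah) Let $M$ have singular cardinality. Suppose that for each regular uncountable $\lambda<|M|$ there is a family of $n$-filtered submodules of cardinality less than $\lambda$, containing $0$ and closed under unions of chains of length less than $\lambda$, such that each subset of cardinality less than $\lambda$ lies in a member. Then $M$ is $n$-filtered.
\end{itemize}
The next lemma is the argument of \cite{ST} for tilting cotorsion pairs. We repeat it because our class $\cy$ is not part of a cotorsion pair.

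\begin{lemma}\label{deconstruction}
Every $M\in\ca_n$ is $n$-filtered.
\end{lemma}
\begin{proof}
We use induction on $n$, and then on $|M|$. The case $n=0$ is Kaplansky's theorem, and countable $M$ are trivially $n$-filtered. For a submodule $N\subseteq M$, let $F_N$ be the free module on $N\setminus\{0\}$, and let $\Omega_N$ be the kernel of $F_N\ra N$. Then $\Omega_M\in\ca_{n-1}$, so it has a family $\ch$ as in b).

Call $N$ \emph{good} if $\Omega_N\in\ch$. Good submodules are closed under unions of chains. Every infinite subset of $M$ lies in a good submodule of the same cardinality: enlarge $\Omega_N$ to a member of $\ch$, then enlarge $N$ so that $F_N$ contains that member, and repeat countably often. For good $N\subseteq N'$ we have an exact sequence
\[
0\ra\Omega_{N'}/\Omega_N\ra F_{N'}/F_N\ra N'/N\ra0
\]
with first term in $\ca_{n-1}$ and free middle term. So $\pd N'/N\leq n$ and $\Ext^p_R(N'/N,\cy)=0$ for $p\geq2$. Applying this to $0\subseteq N\subseteq M$ gives $N\in\ca_n$.

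If $|M|$ is singular, d) and the induction hypothesis finish the proof. If $|M|$ is regular, apply c) to a continuous chain of smaller good submodules with union $M$. The factors of the subchain lie in $\ca_n$ and are smaller than $M$, so they are $n$-filtered, and so is $M$.
\end{proof}

\begin{theorem}\label{countable}
Let $T$ be a self-small module of finite projective dimension over a countable ring $R$, with $\Ext^p_R(T,T^{(\alpha)})=0$ for all $p>0$ and all cardinals $\alpha$. Then $T$ and $B=\End_R(T)$ are countable.
\end{theorem}
\begin{proof}
Let $\cy$ consist of the modules $T^{(\alpha)}$. By Lemma~\ref{deconstruction}, $T$ has a family as in b). Let $\ch_0$ be the set of its countable members. For $H\in\ch_0$, the functor $\Ext^1_R(?,\cy)$ vanishes on $H$ and on $T/H$. In particular every map $H\ra T^{(\alpha)}$ extends to $T$.

\emph{Step 1: some finite tuple $e\in T^m$ has $\ann_B(e)=0$.} We adapt an argument of Arnold and Murley \cite{AM}. Each $H=\{h_0,h_1,\dots\}\in\ch_0$ has a finite subset with the same annihilator. Otherwise, choose $b_j\in B$ killing $h_0,\dots,h_j$ but not $H$. The map $(b_j):H\ra T^{(\N)}$ extends to $T$ and has infinitely many nonzero components, against self-smallness.

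If no member of $\ch_0$ had zero annihilator, there would be a chain $H_0\subseteq H_1\subseteq\dots$ in $\ch_0$ with strictly decreasing annihilators. Its union belongs to $\ch_0$ and contradicts the preceding paragraph.

\emph{Step 2: counting.} Let $t\in T$. Choose $H\in\ch_0$ containing $t$ and the entries of $e$. Write $H$ as the colimit of a sequence $G_0\ra G_1\ra\dots$ of finitely presented modules, with $(e,t)$ the image of a tuple in $G_0$. Since $\Ext^1_R(H,T^{(\N)})=0$, there is $j$ such that every map $G_0\ra T$ which factors through $G_j$ factors through $H$ (see \cite{BH}, or \cite[Lemma 2.5 and the remark after it]{SS}). If $y$ is the image of our tuple in $G_j$, it follows that
\[
B\cdot(e,t)=\{f(y)\mid f\in\Hom_R(G_j,T)\}.
\]
Up to isomorphism there are only countably many pairs $(G_j,y)$. On the other hand, by Step 1, $t$ is the only element $t'$ with $(e,t')\in B\cdot(e,t)$. So $T$ is countable. Finally, $b\mapsto be$ embeds $B$ into $T^m$.
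\end{proof}

\section{Results for ordinary algebras}\label{sec:results}

\subsection{Reduction to triangular algebras}

\begin{proposition}\label{reduction}
Let $n\geq2$, and let $B$ be an algebra of countable dimension with $\hd B\leq n$. There is a homological embedding $\Mod B\ra\Mod\Lambda$, where $\Lambda$ is triangular of countable dimension and has at most $n(n+1)+1$ vertices.
\end{proposition}
\begin{proof}
We may assume $\dim B\geq2$. We consider pairs $(\Lambda,T)$, where $T$ is a $B$-$\Lambda$-bimodule which is finitely generated and free over $B$. Put $T^*=\Hom_{B^\op}(T,B)$. The functor $?\otimes^\L_\Lambda T^*$ is left adjoint to $?\otimes_BT$. Let $G$ be the fibre of the evaluation $T\otimes^\L_\Lambda T^*\ra B$, as a complex of $B$-bimodules. By Lemma~\ref{criterion}, it suffices to find a pair with $G=0$.

\emph{Step 1: modifying a pair.} Let $X$ be a bounded complex of $\Lambda$-modules in degrees $\leq0$, and let $f:X\ra T$ be a chain map. Put
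\[
\Lambda'=\Lambda\langle X\rangle,\qquad T'=(T,\ B,\ b\otimes x\mapsto bf(x)).
\]
Tensor the sequence \eqref{standard} for $T'$ with $T'^*$, and compute with the resolutions in the proof of Lemma~\ref{gluing}. We find that $T'\otimes^\L_{\Lambda'}T'^*$ is the homotopy pushout of
\[
T\otimes^\L_\Lambda T^*\leftarrow B\otimes(X\otimes^\L_\Lambda T^*)\ra B\otimes B,
\]
compatibly with the maps to $B$. Let $G_X$ be the fibre of $X\otimes^\L_\Lambda T^*\ra B$, a complex of right $B$-modules. We obtain a triangle
\begin{equation}\label{defect}
B\otimes G_X\ra G\ra G'\stackrel{+}{\ra}
\end{equation}
whose first map is the left $B$-linear extension of the map $G_X\ra G$ induced by $f$.

\emph{Step 2: making $G$ free.} For a bimodule $Z$, let $\Omega Z$ be the kernel of the multiplication $B\otimes Z\ra Z$. If $Z$ is projective as a right module, so is $\Omega Z$, and $B\otimes Z$ is a projective bimodule. Thus $\Omega^jB$ is a $j$th syzygy of the bimodule $B$.

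Start with $(\Lambda_0,T_0)=(k,B)$, for which $G=\Omega B$. Apply Step 1 with $X=T_0\oplus V$ and $f=(1,0)$. By \eqref{defect}, the new $G$ is $(\Omega^2B\oplus B\otimes V\otimes B)[1]$. Next apply Step 1 with $X=T$ and $f=1$, a total of $n-1$ times. Each time $Z[j]$ is replaced by $(\Omega Z)[j+1]$. We reach a pair $(\Lambda_n,T_n)$ with $n+1$ vertices and $G=Z[n]$, where
\[
Z=\Omega^{n+1}B\oplus\Omega^{n-1}(B\otimes V\otimes B).
\]
The first summand is a countably generated projective bimodule. The second is free of countably infinite rank, because $\Omega(B\otimes V\otimes B)\cong B\otimes(B/k)\otimes V\otimes B$. By Eilenberg's swindle, $Z\cong B\otimes W\otimes B$ for a vector space $W$.

\emph{Step 3: removing $G$.} Write $B=k\oplus B'$ and $W'=B'\otimes W$. As a right module, $Z=(W\otimes B)\oplus(W'\otimes B)$. In $\cd B$ we have $T_n\otimes^\L_{\Lambda_n}T_n^*\cong B\oplus Z[n]$. Let $\pi$ be the projection onto $(W'\otimes B)[n]$. By adjunction it corresponds to a morphism $T_n\ra(W'\otimes T_n)[n]$ in $\cd\Lambda_n$.

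Since $n\geq2$, the projective module at the last vertex is the submodule $P=(T_{n-1},k)$ of $T_n=(T_{n-1},B)$. The module $W'\otimes(T_n/P)$ is concentrated at the last vertex, so it is injective. Our morphism therefore lifts to $\tilde\pi:T_n\ra(W'\otimes P)[n]$. The map $P\otimes_{\Lambda_n}T_n^*\ra B$ adjoint to the inclusion is an isomorphism, so $\tilde\pi\otimes^\L T_n^*$ is identified with $\pi$.

Let $X\ra T_n$ be the fibre of $\tilde\pi$. Its cohomology lies in degrees $0$ and $1-n$. We represent it by a chain map from a complex of countable dimension concentrated in degrees $1-n,\dots,0$. Then $G_X\ra G$ is the inclusion $(W\otimes B)[n]\ra Z[n]$. So the first map in \eqref{defect} is invertible, and $\Lambda=\Lambda_n\langle X\rangle$ has the required properties.
\end{proof}

\subsection{The realization theorem}

\begin{theorem}\label{main}
Let $k$ be a finitely generated field. There are finite dimensional triangular algebras $U_d$, $d\geq0$, such that the following assertions are equivalent for every $k$-algebra $B$:
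\begin{itemize}
\item[1)] $B$ is countable and $\hd B<\infty$.
\item[2)] There are a finite dimensional algebra $A$ with $\hd A<\infty$ and a $B$-$A$-bimodule $T$, flat over $B$, such that $?\otimes^\L_BT:\cd B\ra\cd A$ is fully faithful.
\item[3)] For some $d$ there is a homological embedding $\Mod B\ra\Mod U_d$.
\end{itemize}
In 3) one can take any $d\geq\hd B$. In 2) one necessarily has $\hd B\leq\hd A+1$.
\end{theorem}
\begin{proof}
Put $n=\max(d,2)$ and let $U_d$ be the algebra $A_{n(n+1)+1}$ of Corollary~\ref{triangular}.

$1)\Rightarrow3)$ Compose the embeddings of Proposition~\ref{reduction} and Corollary~\ref{triangular}.

$3)\Rightarrow2)$ This is part 3) of Lemma~\ref{criterion}.

$2)\Rightarrow1)$ Full faithfulness gives $\RHom_A(T,T^{(\alpha)})=B^{(\alpha)}$. By Theorem~\ref{countable}, $T$ and $B$ are countable. So $T$ is a countably presented flat left $B$-module, and has projective dimension at most $1$ over $B$. Tensoring $T$ over $A$ with a shortest projective bimodule resolution of $A$ gives $\pd_{B^\op\otimes A}T\leq\hd A+1$. By Lemma~\ref{criterion},
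\[
\Ext^p_{B^\op\otimes B}(B,N)\cong\Ext^p_{B^\op\otimes A}(T,N\otimes_BT)
\]
for every $B$-bimodule $N$. Hence $\hd B\leq\hd A+1$.
\end{proof}

Without flatness, algebras of infinite global dimension occur as well.

\begin{corollary}\label{corners}
Let $k$ be finitely generated, let $\Gamma$ be a countable algebra with $\hd\Gamma\leq d$, and let $B=e\Gamma e$ for an idempotent $e$. There is a $B$-$U_d$-bimodule $T$ such that $?\otimes^\L_BT:\cd B\ra\cd U_d$ is fully faithful. If $k$ is also perfect, one algebra $U_d$ receives in this way all finite dimensional algebras of a given Loewy length.
\end{corollary}
\begin{proof}
The functor $?\otimes^\L_Be\Gamma:\cd B\ra\cd\Gamma$ is fully faithful. Compose it with the embedding for $\Gamma$. For the last assertion, Auslander \cite{Auslander} showed that an algebra $B$ of Loewy length $\ell$ is a corner of $\End_B(\bigoplus_{i=1}^\ell B/\opname{rad}^iB)$, which has global dimension at most $\ell+1$. Over a perfect field, the global and Hochschild dimensions of a finite dimensional algebra agree.
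\end{proof}

\subsection{Other ground fields}

\begin{corollary}\label{fields}
Let $K$ be a field.
\begin{itemize}
\item[1)] Every finitely presented $K$-algebra of finite Hochschild dimension satisfies assertion 2) of Theorem~\ref{main} over $K$.
\item[2)] If $K$ is separable algebraic over a finitely generated field $k$, then Theorem~\ref{main} holds over $K$, with $K\otimes_kU_{d+1}$ in place of $U_d$.
\end{itemize}
\end{corollary}
\begin{proof}
1) Write $B=K\otimes_kB_0$, with $k$ finitely generated and $B_0$ finitely presented over $k$. A projective bimodule resolution of $B$ restricts to one over $B_0^\op\otimes_kB_0$, and $B_0$ is a summand of $B$. So $\hd B_0<\infty$. Apply Theorem~\ref{main} to $B_0$, and tensor with $K$ by Lemma~\ref{criterion}.

2) The ring $K\otimes_kK$ is countable and von Neumann regular. So $K$ is flat of projective dimension at most $1$ over it. Let $B$ be a countable $K$-algebra of Hochschild dimension at most $d$ over $K$. By base change, $B^\op\otimes_KB$ has projective dimension at most $1$ over $B^\op\otimes_kB$. Hence $B$ has Hochschild dimension at most $d+1$ over $k$. Also $K\otimes_kB\ra B$ is flat and surjective. We obtain $K$-linear homological embeddings
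\[
\Mod B\ra\Mod(K\otimes_kB)\ra\Mod(K\otimes_kU_{d+1}).
\]
The proofs of $3)\Rightarrow2)\Rightarrow1)$ only used that the field is countable.
\end{proof}

Some restriction on the field is necessary.

\begin{proposition}\label{sharp}
Let $K$ be a field of characteristic $0$ containing algebraically independent elements $q_0,q_1,\dots$. The algebra
\[
B=K\langle x_i,y_i\mid i\in\N\rangle/(y_ix_i-q_ix_iy_i\mid i\in\N)
\]
has countable dimension and $\hd B\leq2$. It is not isomorphic, as a $K$-algebra, to $\End_A(T)$ for any finite dimensional $K$-algebra $A$ and any module $T$ with $\Ext^1_A(T,T)=0$. Consequently, Theorem~\ref{main} holds over a countable field of characteristic $0$ if and only if its transcendence degree is finite.
\end{proposition}
\begin{proof}
The leading words $y_ix_i$ have no overlaps, so the generators and relations give a free bimodule resolution of length $2$.

Suppose that $B=\End_A(T)$ with $\Ext^1_A(T,T)=0$. The algebra $A$ is defined over a finitely generated subfield $k$. Choose a derivation $\partial$ of $K$ which vanishes on $k$ and has $\partial q_i\neq0$ for some $i$. It extends to $A$ by acting on coefficients. The rule $(t,t')a=(ta,\,t'a+t\partial(a))$ defines a self-extension of $T$. Since it splits, there is an additive map $\nabla:T\ra T$ with $\nabla(ta)=\nabla(t)a+t\partial(a)$. Then $D(b)=\nabla b-b\nabla$ is a derivation of the ring $B$ extending $\partial$.

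Apply $D$ to the $i$th relation and drop the index:
\[
D(y)x+yD(x)-qD(x)y-qxD(y)=\partial(q)xy .
\]
Set the other generators equal to zero, and compare the components of bidegree $(1,1)$ in $x$ and $y$. On the left we get a multiple of $yx-qxy=0$, and on the right $\partial(q)xy\neq0$. This is a contradiction. The last assertion follows from this and Corollary~\ref{fields}.
\end{proof}

\end{document}
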